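\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Gale-Robinson Spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\section{Introduction}

A {\it Gale-Robinson sequence\/} is a solution of the recurrence
\begin{equation}
\label{GR}
x_nx_{n+N}=\alpha\, x_{n+a}x_{n+b+c}+\beta\, x_{n+b}x_{n+a+c}
+\gamma\, x_{n+c}x_{n+a+b},
\end{equation}
where $a,b,c$ are positive integers and $N=a+b+c$. The triples
$(1,1,2)$, $(1,2,2)$, $(1,2,3)$, $(1,2,4)$ give the Somos recurrences of
orders $4,5,6,7$. The general recurrence appeared in Gale's column
[{\bf Gal\/}] in 1991. We always assume that $\gcd(a,b,c)=1$, since
otherwise the sequence splits into unrelated subsequences. We also leave
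out the trivial triple $(1,1,1)$.

This paper settles two conjectures about these sequences. The first says
that the degrees of the iterates of the {\it shift map\/}
$$\Phi(x_0,\ldots,x_{N-1})=(x_1,\ldots,x_N)$$
grow quadratically, with a periodic correction. The second says that
every Gale-Robinson sequence has {\it finite rank\/}, meaning that the
two matrices
\begin{equation}
X^\delta=(x_{n+k+\delta}\,x_{n-k})_{n,k\in\Z},\qquad \delta=0,1,
\end{equation}
have finite rank. This is an addition theorem, like the one for theta
functions. Here is the earlier work.

\begin{enumerate}
\item Propp [{\bf Pro\/}] viewed Equation \ref{GR} as a reduction of the
cube recurrence. Fomin and Zelevinsky [{\bf FZ\/}] proved that the terms
are Laurent polynomials in $x_0,\ldots,x_{N-1}$. The formula of Carroll
and Speyer [{\bf CS\/}] bounds their degrees by $O(n^2)$.

\item Bykovskii, Romanov and Ustinov [{\bf BRU\/}] found the exact
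denominators for the four Somos recurrences. Can [{\bf Can\/}] found the
degree growth of the two-term recurrences, and made the first conjecture
above for the three-term family.

\item The Somos recurrences of orders $4$ and $5$ are solved by elliptic
functions; see [{\bf Hon\/}]. Fedorov and Hone [{\bf FH\/}] solved order
$6$ using a $2$-dimensional Prym variety. These formulas give finite rank.

\item Robinson [{\bf Rob\/}] proved that Somos-4 and Somos-5 are periodic
modulo every integer. Ustinov [{\bf Ust\/}] deduced periodicity for
Somos-6 from finite rank. Beluhov [{\bf Bel\/}] proved finite rank in
orders $6$ and $7$ by elementary means. See these last two papers for the
second conjecture.

\item Prym theta functions solve the cube recurrence; see [{\bf Dol\/}].
Following Goncharov and Kenyon [{\bf GK\/}], George [{\bf Geo\/}] showed
that they describe generic resistor networks on a torus. This is the work
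closest to \S 4 and \S 5. Unless $a,b,c$ are odd and pairwise coprime, the
networks coming from Equation \ref{GR} are not generic: they have an extra
symmetry, or coincident points at infinity. Specializing George's formulas
should give some bound on the rank, but the true value calls for different
curves.
\end{enumerate}

The approach here is borrowed from Schwartz's paper [{\bf Sch\/}] on
pentagram spirals. He encodes a spiral as a labeled tiling which is
invariant under a translation mixing space with time. A closed zigzag on
the quotient cylinder gives an invariant of the shift. The invariant
bounds each of the labels it is made from, and so orbits have compact
closure. A Gale-Robinson sequence is a spiral in this sense, drawn on the
cubic lattice. In \S 3 we find its zigzag invariants and prove

\begin{theorem}
\label{compact}
Let $q_0=2$ if $a,b,c$ are all odd, and $q_0=1$ otherwise. If
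$\alpha,\beta,\gamma,x_0,\ldots,x_{N-1}$ are positive, then the ratios
$x_nx_{n+q_0+1}/(x_{n+1}x_{n+q_0})$, for $n\in\Z$, lie in a compact subset
of $(0,\infty)$.
\end{theorem}

The same argument, applied to exponents, proves the first conjecture.

\begin{theorem}
\label{degree}
Let $\alpha,\beta,\gamma$ be positive numbers or indeterminates. There is
a rational $\kappa>0$ and a periodic sequence $\pi_n$ such that, for all
large $n$,
$$\deg\Phi^n=\kappa\, n(n+N-1)+\pi_n.$$
\end{theorem}

Over $\C$ there is no positivity, and we need the whole monodromy around
the zigzags. It is recorded by an algebraic curve, and the sides of the
Newton polygon of this curve are the closed zigzags. Define
$q_1=\gcd(b,c)$, $q_2=\gcd(a,c)$, $q_3=\gcd(a,b)$, and
\begin{equation}
M=q_0q_1q_2q_3,\qquad 2g=N+2-(q_0+q_1+q_2+q_3).
\end{equation}
Call a complex Gale-Robinson sequence {\it generic\/} if
$\alpha,\beta,\gamma,x_0,\ldots,x_{N-1}$ are algebraically independent over
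$\Q$. In \S 4 and \S 5 we prove

\begin{theorem}
\label{theta}
Every generic Gale-Robinson sequence has the form
\begin{equation}
\label{form}
x_n=\rho_n\exp(An^2+Bn)\,\theta(z+nu),
\end{equation}
where $\theta$ is a Riemann theta function in $g$ variables,
$z,u\in\C^g$, and $\rho$ has period $M$.
\end{theorem}

In \S 6 we prove the second conjecture, with the exact rank.

\begin{theorem}
\label{rank}
Take a Gale-Robinson sequence over any field. The rows of $X^\delta$ with
$n$ in a fixed class mod $M$ span a space of dimension at most $2^g$. In
particular the sequence has finite rank. For a generic sequence the
dimension is exactly $2^g$.
\end{theorem}

When $a,b,c$ are pairwise coprime, $g=\lfloor N/2\rfloor-1$ and $M\leq 2$.
In \S 7 we use compactness once more, this time $\ell$-adically, to extend
the theorems of Robinson and Ustinov to the whole family.

\begin{theorem}
\label{mod}
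Let $\alpha,\beta,\gamma$ be integers and $x_0=\cdots=x_{N-1}=1$. Then
$x_n$ is eventually periodic modulo every positive integer $m$. It is
purely periodic unless some prime factor of $m$ divides all but finitely
many terms.
\end{theorem}

In \S 8 we say what is left open.

\section{Preliminaries}

\subsection{Seeds}

A {\it seed\/} is a list of nonzero values $x_0,\ldots,x_{N-1}$. By
[{\bf FZ\/}], for every $n\in\Z$ there is a Laurent polynomial $L_n$, with
coefficients in $\Z[\alpha,\beta,\gamma]$, such that
$x_n=L_n(x_0,\ldots,x_{N-1})$. It is homogeneous of degree $1$. Over an
arbitrary field we use this formula to define the sequence, so terms
outside the seed may vanish. Whenever $x_P,\ldots,x_{P+N-1}$ are nonzero
we have
\begin{equation}
\label{reseed}
x_{P+n}=L_n(x_P,\ldots,x_{P+N-1}),
\end{equation}
because after clearing the denominator this is an identity between Laurent
polynomials in the original seed.

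\subsection{The Labeled Lattice}
\label{lattice}

We also write $a_1,a_2,a_3$ for $a,b,c$ and $\alpha_1,\alpha_2,\alpha_3$
for $\alpha,\beta,\gamma$. Let $e_1,e_2,e_3$ be the standard basis of
$\Z^3$. Give the point $p\in\Z^3$ the {\it index\/} $n(p)=\sum a_ip_i$ and
the label $x_{n(p)}$. Equation \ref{GR} relates the $8$ labels of a unit
cube. The labeling is invariant under the rank $2$ lattice $\Lambda$ of
points of index $0$, which contains
\begin{equation}
\zeta_1=(0,c,-b),\qquad \zeta_2=(-c,0,a),\qquad \zeta_3=(b,-a,0).
\end{equation}
The vector $\zeta_i/q_i$ is primitive, and the $i$th coordinate maps
$\Lambda$ onto $q_i\Z$.

Note that $q_0=\gcd(a+b,b+c,c+a)$, and that $q_0,\ldots,q_3$ are pairwise
coprime. Let $\cal R$ be the space of sums of four sequences having these
four periods. Then
\begin{equation}
\label{dimR}
\dim{\cal R}=q_0+q_1+q_2+q_3-3=N-1-2g.
\end{equation}
If $\log\rho\in\cal R$, the change $x_n\to\rho_nx_n$ multiplies the four
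terms of Equation \ref{GR} by a common factor, and so preserves solutions.

\subsection{Prym Varieties}

Let $C$ be a compact Riemann surface of genus $2g\geq2$, with an involution
$\sigma$ having exactly two fixed points $Q_0,Q_1$. Then $C/\sigma$ has
genus $g$, and the {\it Prym variety\/} ${\cal P}=(1-\sigma){\rm Jac}(C)$
has dimension $g$. Define ${\cal A}:C\to\cal P$ by
${\cal A}(P)=[P-\sigma P]$. We use three classical facts. See
[{\bf Mum\/}] and [{\bf Fay\/}, Chapters 1 and 5].

\begin{enumerate}
\item The polarization of the Jacobian restricts to twice a principal
polarization of $\cal P$. Let $\theta$ be the Riemann theta function of the
latter. It is even.

\item If $\theta(z)\neq0$, the zero divisor $D_z$ of
$P\to\theta(z+{\cal A}(P))$ has degree $2g$. Moreover
$[D_z-D_{z'}]=z'-z$ in $\cal P$.

\item On any principally polarized abelian variety of dimension $g$, there
is a basis $\Theta_1,\ldots,\Theta_{2^g}$ of the second order theta
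functions such that
\begin{equation}
\label{addition}
\theta(y+w)\theta(y-w)=\sum_j\Theta_j(y)\Theta_j(w).
\end{equation}
\end{enumerate}

As usual, $L(D)$ is the space of meromorphic functions with divisor at
least $-D$.

\begin{lemma}
\label{general}
Let $[D]$ be a general point of a translate of $\cal P$. If $\deg D=2g-1$
then $L(D)=0$. If $\deg D=2g$ then $\dim L(D)\leq1$.
\end{lemma}

\startproof
In degree $2g-1$, the effective divisors with class in the given translate
all push forward into a single linear system on $C/\sigma$. This system
has dimension $g-1$, and pushing forward is finite-to-one. So the effective
classes do not fill the translate. For degree $2g$, subtract a point.
\endproof

\section{Compactness and Degree Growth}

\subsection{The Zigzag Invariant}

In this section all terms $x_n$ are nonzero. A plane $p_1={\rm const}$ is
tiled by squares, and its quotient by $\zeta_1/q_1$ is a labeled cylinder.
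Put $\phi_n=x_{n+a}/x_n$ and $\chi_n=x_{n-a}/x_n$. We label the edges which
leave a vertex of index $n$ in the directions $e_2$ and $e_3$ by
\begin{equation}
E_n=\gamma\,\phi_{n+b}\chi_n+\alpha\beta\,\phi_n\chi_{n+b},\qquad
F_n=\beta\,\phi_{n+c}\chi_n+\alpha\gamma\,\phi_n\chi_{n+c}.
\end{equation}
A {\it zigzag\/} is a path with steps $e_2$ and $-e_3$. The next result
says that the sum of the labels on a zigzag is unchanged when the zigzag
moves across a square. Maruno and Quispel [{\bf MQ\/}] used conservation
laws of this kind to construct integrals of bilinear recurrences.

\begin{lemma}
$E_{n+c}+F_{n+b}=E_n+F_n$.
\end{lemma}

\startproof
Equation \ref{GR}, at $n$ and at $n-a$, reads
\begin{align*}
x_nx_{n+b+c}(\phi_{n+b+c}-\alpha\phi_n)
 &=x_{n+b}x_{n+c}(\beta\phi_{n+c}+\gamma\phi_{n+b}),\\
x_nx_{n+b+c}(\chi_n-\alpha\chi_{n+b+c})
 &=x_{n+b}x_{n+c}(\beta\chi_{n+b}+\gamma\chi_{n+c}).
\end{align*}
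Therefore
$$(\phi_{n+b+c}-\alpha\phi_n)(\beta\chi_{n+b}+\gamma\chi_{n+c})
=(\chi_n-\alpha\chi_{n+b+c})(\beta\phi_{n+c}+\gamma\phi_{n+b}).$$
Expand, and move each negative term to the other side.
\endproof

It follows that
\begin{equation}
Z=E_n+\cdots+E_{n+c-1}+F_n+\cdots+F_{n+b-1}
\end{equation}
is independent of $n$. Its terms are the labels of $q_1$ closed zigzags.
Permuting the coordinates gives two more such invariants.

\subsection{Uniform Bounds}

\begin{lemma}
\label{bounded}
Let $d_n$ be a real sequence. Suppose there is a constant $K$ such that,
for all $n$ and all orderings of $a,b,c$,
\begin{equation}
\label{ineq}
\begin{split}
d_{n+a+b}+d_{n-a}-d_n-d_{n+b}&\leq K,\\
d_{n+c}+d_{n+a+b}-d_n-d_{n+N}&\leq K.
\end{split}
\end{equation}
Then $d_{n+q_0+1}-d_{n+q_0}-d_{n+1}+d_n$ is bounded.
\end{lemma}

\startproof
Put $s_n=d_{n+a+b}-d_n$. The hypotheses say that $s_{n+a}-s_n\leq K$ and
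$s_{n+c}-s_n\geq-K$. Now $s_{n+ac}-s_n$ is a sum of $c$ differences of the
first kind, and also a sum of $a$ differences of the second kind. So it is
bounded, and then so is each summand. The same holds with $b$ in place of
$a$.

The integers $m$ for which $s_{n+m}-s_n$ is bounded form a group. It
contains $a,b,c$, hence $1$. With $d'_n=d_{n+1}-d_n$, this says that
$d'_{n+m}-d'_n$ is bounded for $m=a+b$. By symmetry the same is true for
$m=b+c$ and $m=c+a$, hence for $m=q_0$.
\endproof

Now we prove Theorem \ref{compact}. Each monomial in $E_n$ is positive, and
so is at most $Z$. In particular
\begin{equation}
\gamma\,\frac{x_{n+a+b}\,x_{n-a}}{x_n\,x_{n+b}}\leq Z.
\end{equation}
Also $\gamma x_{n+c}x_{n+a+b}\leq x_nx_{n+N}$ by Equation \ref{GR}. The
other orderings work the same way. So Lemma \ref{bounded} applies to
$d_n=\log x_n$, and we are done.

\subsection{The Degrees}

Now let the seed consist of indeterminates, and let $d_n$ be the order of
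the pole of $x_n$ along $x_0=0$. On subtraction-free expressions, the pole
order of a sum is the larger of the two pole orders. Hence
\begin{equation}
\label{trop}
d_n+d_{n+N}=\max_i\,(d_{n+a_i}+d_{n+N-a_i}),
\end{equation}
with $d_0=-1$ and $d_1=\cdots=d_{N-1}=0$.

\begin{lemma}
We have $d_n=0$ for $0<|n|<N$. Hence $d_{-n}=d_n$, and the pole order of
$x_n$ along $x_j=0$ is $d_{n-j}$ for $0\leq j<N$.
\end{lemma}

\startproof
Since the $a_i$ are not all equal, the three pairs $\{a_i,N-a_i\}$ have no
common element. So, as $n$ goes down from $-1$ to $1-N$, some pair in
Equation \ref{trop} avoids the index $0$, and the maximum is $0$. The other
claims follow because Equation \ref{trop} is invariant under reflections
and shifts of the index, and $N$ consecutive terms determine a solution.
\endproof

\begin{lemma}
There is a rational $A>0$ such that $d_n-An^2$ is periodic.
\end{lemma}

\startproof
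No monomial of $E_n$ has a pole of higher order than $Z$ does. This and
Equation \ref{trop} give the inequalities in Equation \ref{ineq}. So the
integers $d_{n+q_0+1}-d_{n+q_0}-d_{n+1}+d_n$ take finitely many values.

Let $G$ be the space of sequences on which this expression vanishes. It is
spanned by $1$ and $n$, together with $(-1)^n$ when $q_0=2$. Adding an
element of $G$ preserves Equation \ref{trop}. Modulo $G$ only finitely many
runs of $N$ consecutive terms occur, so two of them agree. Hence the whole
sequence $d_{n+P}-d_n$ lies in $G$ for some $P>0$, which we may take even.
Thus
$$d_n=An^2+\big(B+(-1)^nB'\big)n+{\rm periodic},$$
with $A$ rational. Since $d_{-n}=d_n$, we have $B=B'=0$.

The sequence $d_n+d_{n+N}-d_{n+a}-d_{n+N-a}$ is periodic and nonnegative,
and it is positive at $n=-a$. Its mean is $2Aa(N-a)$. So $A>0$.
\endproof

In particular $d_n$ is eventually positive and increasing. For large $n$,
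the least common denominator of $x_n,\ldots,x_{n+N-1}$ is therefore the
denominator of the last one, which has degree $d_n+\cdots+d_{n+N-1}$. By
homogeneity,
$$\deg\Phi^n=1+d_n+\cdots+d_{n+N-1}.$$
This proves Theorem \ref{degree}, with $\kappa=NA$.

\section{The Space of Curves}

\subsection{The Hexagon}

Let $\Delta$ be the Minkowski sum of the three segments
$[-\zeta_i/2,\zeta_i/2]$. This is a hexagon with vertices in the coset
$\Lambda'=\Lambda+(\zeta_1+\zeta_2+\zeta_3)/2$. We have $0\in\Lambda'$
exactly when $q_0=2$. In this section, {\it points\/} of $\Delta$ are
points of $\Lambda'$.

We have $\zeta_1\times\zeta_2=c\,(a,b,c)$, and cyclically. So $\Delta$ has
area $N$ with respect to $\Lambda$. It has $2(q_1+q_2+q_3)$ boundary points.
By Pick's formula, the number of interior points is
\begin{equation}
I=N+1-q_1-q_2-q_3=2g+q_0-1.
\end{equation}
So the nonzero interior points form $g$ pairs $\pm m$. If $a\leq b\leq c$
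then $q_1+q_2+q_3\leq b+2a$, which gives $I\geq2$ and $g\geq1$.

Write $t^\lambda$ for the characters of the torus
${\bf T}={\rm Hom}(\Lambda,\C^*)$. A sum $f=\sum f_mt^m$ over the points of
$\Delta$ is a Laurent polynomial up to a monomial factor, so it defines a
curve in $\bf T$. Let $\cal F$ be the set of $f$ with these properties.
\begin{itemize}
\item The coefficient at one chosen vertex is $1$.
\item $f_{-m}=(-1)^{q_0}f_m$, and the coefficients sum to $0$.
\item The part of $f$ on a side parallel to $\zeta_i$ is a nonzero multiple
of a monomial times $(1-r\,t^{\zeta_i/q_i})^{q_i}$, for some $r\neq0$.
\end{itemize}
The boundary coefficients are determined by the values $r_1,r_2,r_3$ of $r$
on three consecutive sides. These obey one relation,
$\prod(-r_i)^{\pm q_i}=(-1)^{q_0}$. Given the boundary, we are free to add
any combination of the $g$ polynomials
$$h_m=t^m-t^{-m}\quad(q_0=1),\qquad h_m=t^m+t^{-m}-2\quad(q_0=2),$$
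one for each interior pair. So $\cal F$ is a complex manifold of dimension
$g+2$. The involution $\sigma(t)=t^{-1}$ preserves each curve.

\subsection{Smoothness}

We use the standard facts about the toric surface of $\Delta$; see
[{\bf CLS\/}, \S 10.5]. The closure of $\{f=0\}$ is connected and has
arithmetic genus $I$. It misses the fixed points of the torus. It meets the
boundary divisor of a side at the roots of the corresponding part of $f$.
In our case this is one point, with multiplicity $q_i$.

\begin{lemma}
\label{curves}
There is an open ball $U\subset\cal F$ on which $f$ is irreducible and the
smooth models $C$ form a holomorphic family of genus $2g$. The involution
$\sigma$ has exactly two fixed points $Q_0,Q_1$ on $C$, and $Q_0$ lies over
$t=1$. There are six points $P_i,\sigma P_i$ at infinity, and
\begin{equation}
\label{divt}
{\rm div}(t^\lambda)=\sum_i\lambda_i(P_i-\sigma P_i),\qquad\lambda\in\Lambda.
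\end{equation}
\end{lemma}

\startproof
Choose $f_0\in\cal F$ with no $r_i$ a root of unity. Let $f$ be $f_0$ plus
a general combination of the $h_m$.

First consider the point at infinity belonging to a side. Some interior
point $m\neq0$ has lattice height $1$ over this side. Indeed, take an
interior point of least height. If its height exceeded $1$, the triangle
joining it to a primitive segment of the side would contain a lower one. If
the origin has height $1$, then so do all interior points. The height $1$
part of $h_m$ is either $t^m$ or all of $h_m$. It does not vanish at our
point, because $r_i$ is not a root of unity. So the derivative of $f$
transverse to the boundary is nonzero, and the curve is smooth there.

By Bertini's theorem, the curve is smooth in $\bf T$ away from the
{\it base points\/}, the common zeros of $f_0$ and all the $h_m$. A
component of $\{h_m=0\}$ has the form $t^\lambda=\omega$, with $\lambda$
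primitive and $\omega$ a root of unity. If $t^\lambda-\omega$ divided
$f_0$, it would divide the part of $f_0$ on a side, contrary to our choice.
So there are finitely many base points.

Suppose $q_0=1$. The differential of $h_m$ is nonzero where $h_m$ vanishes,
so the curve is smooth at the base points too. It has genus $I=2g$. On the
four fixed points of $\sigma$ in $\bf T$, the character $t^{2m}$ is
nontrivial and independent of $m\in\Lambda'$. Our curve contains just the
two points where it equals $1$.

Suppose $q_0=2$. We claim that $t=1$ is the only base point, and that it is
an ordinary node. It is a critical point of $f$, by symmetry. If the
interior points are not collinear, they generate $\Lambda$. Then the $h_m$
vanish together only at $1$, and a general combination of them makes the
Hessian nondegenerate.

If the interior points are collinear, choose coordinates so that they lie
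on the first axis. They include $(\pm1,0)$. A vertex at height $2$ or more
would then force an interior point at height $1$. So $\Delta$ lies between
the heights $\pm1$. The $h_m$ vanish together on $t^{(1,0)}=1$, and there
$f_0=\mu(w+w^{-1}-2)$, with $w=t^{(0,1)}$ and $\mu\neq0$. Again the only
base point is $1$, and adding a general multiple of $h_{(1,0)}$ makes the
Hessian nondegenerate. This proves the claim.

The involution preserves both branches at the node, so it has exactly two
fixed points on the normalization. If the node disconnected the curve, each
component would have an involution with exactly one fixed point. The
Riemann-Hurwitz formula forbids this. So the normalization is connected,
of genus $I-1=2g$.

All these properties are open in $\cal F$. Finally, $t^\lambda$ has orders
$\pm\lambda_i/q_i$ along the two boundary divisors parallel to $\zeta_i$,
and the intersection multiplicity is $q_i$. This gives Equation \ref{divt}.
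\endproof

\section{Theta Functions}

\subsection{From Curves to Labelings}

This subsection is the usual Baker-Akhiezer construction, as in
[{\bf Dol\/}] and [{\bf Geo\/}], and Equation \ref{cube} is a case of Fay's
quadrisecant identity. We give proofs because we need to know how the
constants are related.

Fix $f\in U$. Lift $\cal A$ to a map from the universal cover of $C$ to
$\C^g$, vanishing at a lift of $Q_0$. Choose lifts of the $P_i$, and put
$$v_i={\cal A}(P_i),\qquad p\cdot v=\sum p_iv_i,\qquad
\tau(p)=\theta(z+p\cdot v).$$
Call $z$ {\it admissible\/} if $\tau$ never vanishes on $\Z^3$. Almost
every $z$ is admissible. In that case the divisors $D_{z+p\cdot v}$ avoid
$Q_0,Q_1$ and the six points at infinity. The divisor
$$D_{z+p\cdot v}-D_z+\sum p_i(P_i-\sigma P_i)$$
is principal. Let $\psi_p$ be the function having this divisor, with
$\psi_p(Q_0)=1$. By Equation \ref{divt}, the vector $\lambda\cdot v$ is a
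period for each $\lambda\in\Lambda$, and
\begin{equation}
\label{bloch}
\psi_{p+\lambda}=t^\lambda\psi_p.
\end{equation}

\begin{lemma}
There are meromorphic functions $H_i$ on the universal cover, independent
of $z$, with divisors lifting $P_i-\sigma P_i$, such that
\begin{equation}
\label{psi}
\psi_p=\frac{\theta(z+p\cdot v+{\cal A})}{\theta(z+{\cal A})}\,
\frac{\tau(0)}{\tau(p)}\,H_1^{p_1}H_2^{p_2}H_3^{p_3}.
\end{equation}
Moreover $\psi_p(Q_1)=(-1)^{p_1+p_2+p_3}$.
\end{lemma}

\startproof
Define $H_i$ by Equation \ref{psi}, using $p=e_i$ and one admissible $z$.
A deck transformation multiplies the first fraction by the exponential of a
linear function of $p$, independent of $z$. So the right side descends to
$C$ for all $p$ and $z$. It has the correct divisor and the correct value
at $Q_0$.

Since ${\cal A}(Q_1)$ is a period, $\psi_p(Q_1)=\prod\epsilon_i^{p_i}$ with
$\epsilon_i$ independent of $z$. We have $\sigma D_z=D_{-z}$, so
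$\psi_p\circ\sigma$ is the function attached to $-p$ and $-z$. Hence
$\epsilon_i^2=1$. If $\epsilon_i=1$, then $\psi_{e_i}-1$ is a nonzero
element of $L(D_z+\sigma P_i-Q_0-Q_1)$ for every admissible $z$. This
contradicts Lemma \ref{general}.
\endproof

We abbreviate $\tau(p)$, $\tau(p+e_i)$, $\tau(p+e_i+e_j)$ to $\tau$,
$\tau_i$, $\tau_{ij}$, and so on.

\begin{lemma}
There are nonzero constants $k_{ij}=-k_{ji}$, independent of $z$ and $p$,
such that
\begin{equation}
\label{moutard}
\psi_{p+e_i+e_j}-\psi_p=k_{ij}\,\frac{\tau_i\tau_j}{\tau\tau_{ij}}\,
(\psi_{p+e_i}-\psi_{p+e_j}),\qquad i\neq j,
\end{equation}
\begin{equation}
\label{cube}
\tau\tau_{123}=k_{12}k_{13}\,\tau_1\tau_{23}+k_{21}k_{23}\,\tau_2\tau_{13}
+k_{31}k_{32}\,\tau_3\tau_{12}.
\end{equation}
\end{lemma}

\startproof
By continuity we may take $z$ general. Both differences in Equation
\ref{moutard} vanish at $Q_0$ and $Q_1$. So they lie in $L(D)$, where
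$$D=D_z-\sum_l p_l(P_l-\sigma P_l)+\sigma P_i+\sigma P_j-Q_0-Q_1.$$
By Lemma \ref{general} they are proportional.

Put $k_{ij}=1/H_j(P_i)$. The function $\psi_p$ has order $p_i$ at $P_i$. Up
to a factor which depends on $p$ only through $p_i$, its leading
coefficient there is
$$\frac{\tau(p+e_i)}{\tau(p)}\prod_{l\neq i}k_{il}^{-p_l}.$$
Comparing the terms of order $p_i$ at $P_i$ gives the constant of
proportionality stated in Equation \ref{moutard}. Exchanging $i$ and $j$
gives $k_{ji}=-k_{ij}$. Now take $(i,j)=(1,2)$ and compare leading
coefficients at $P_3$:
$$\frac{\tau_{123}}{k_{31}k_{32}\tau_{12}}-\frac{\tau_3}{\tau}
=k_{12}\frac{\tau_1\tau_2}{\tau\tau_{12}}
\Big(\frac{\tau_{13}}{k_{31}\tau_1}-\frac{\tau_{23}}{k_{32}\tau_2}\Big).$$
This is Equation \ref{cube}.
\endproof

\subsection{From Labelings to Sequences}

Choose $p^0\in\Z^3$ of index $1$ and put $u=p^0\cdot v$. Then
$p\cdot v-n(p)u$ is a period which depends linearly on $p$. So $\tau(p)$
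differs from
$$\exp(An^2+Bn)\,\theta(z+nu),\qquad n=n(p),$$
by the exponential of a quadratic polynomial in $p$. Multiplying $\tau$ by
such a factor preserves Equations \ref{moutard} and \ref{cube}, provided
that we rescale the $k_{ij}$.

Thus, for any $A,B\in\C$ and $\log\rho\in\cal R$, Equation \ref{form}
defines a solution of Equation \ref{GR}. In terms of the rescaled constants,
its coefficients are $\alpha_i=k_{ij}k_{il}$, where $\{i,j,l\}=\{1,2,3\}$.
Note that
\begin{equation}
\label{ksquare}
k_{ij}^2=-\alpha_i\alpha_j/\alpha_l.
\end{equation}
The factors of $\rho$ with periods $q_1,q_2,q_3$ cancel from the ratio in
Equation \ref{moutard}. If $\rho'$ is the factor with period $q_0$, then
the functions $y_p=\psi_p/(\rho'_{n(p)})^2$ satisfy
\begin{equation}
\label{linear}
y_{p+e_i+e_j}-y_p=k_{ij}\,\frac{x_{n+a_i}x_{n+a_j}}{x_nx_{n+a_i+a_j}}\,
(y_{p+e_i}-y_{p+e_j}),\qquad n=n(p).
\end{equation}

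We make all our choices continuously over the ball $U$. The periods, the
$v_i$ and the $H_i$ then vary holomorphically, and we have a holomorphic map
\begin{equation}
\Psi(f,z,A,B,\log\rho)=(\alpha,\beta,\gamma,x_0,\ldots,x_{N-1}).
\end{equation}
By Equation \ref{dimR}, the domain has dimension
$$(g+2)+g+2+(N-1-2g)=N+3.$$
This is also the dimension of the range.

\subsection{Recovering the Curve}

\begin{lemma}
\label{fiber}
The fiber of $\Psi$ through a point with $z$ admissible is countable.
\end{lemma}

\startproof
All points of the fiber give the same nowhere zero sequence, so they are
all admissible. By Equation \ref{ksquare} there are finitely many choices
for the $k_{ij}$. Fix one.

Let $\cal M$ be the vector space with abstract generators $y_p$ and the
relations in Equation \ref{linear}. Translation makes $\cal M$ a
$\C[\Lambda]$-module, which depends only on the sequence and the $k_{ij}$.
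A point off the coordinate axes is a corner of a unit square whose other
three corners are closer to the origin. So $\cal M$ is spanned by the
elements $y_{me_i}$.

A point of the fiber gives a map ${\cal M}\to\C(C)$, which is a module map
by Equation \ref{bloch}. For $m\neq0$, the function $\psi_{me_i}$ has a pole
of order $|m|$ at $P_i$ or $\sigma P_i$, according to the sign of $m$, and
no pole at the other five points at infinity. So these functions and
$\psi_0=1$ are linearly independent, and our map is injective. Hence the
annihilator of $\cal M$ is the ideal of the curve. This recovers $f$.

Let $\Pi$ be the sum of the six points at infinity. For large $m$, the
space $L(D_z+m\Pi)$ has dimension $6m+1$, and it contains $6m+1$ of our
independent functions. So the image of $\cal M$ is the union of these
spaces. An embedding of $\cal M$ in $\C(C)$ is determined by the image of
$y_0$, which here is a constant. So $\cal M$ determines this union, and
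hence the divisor $D_z$. This recovers $z$ up to a period.

Finally, Equation \ref{form} determines each number $An^2+Bn+\log\rho_n$
modulo $2\pi i$. Finitely many of these numbers determine $A$, $B$ and
$\log\rho$.
\endproof

Now we prove Theorem \ref{theta}. A countable analytic set is discrete. A
holomorphic map between manifolds of the same dimension is open near an
isolated point of a fiber. So the image of $\Psi$ contains an open set, and
therefore some generic sequence has the required form.

Equation \ref{form} is equivalent to an algebraic statement. Namely, there
is a $g$-dimensional principally polarized abelian variety with theta
divisor $\Xi$, points $z,u$ with no $z+nu$ on $\Xi$, a rational function $h$
with divisor $(\Xi+u)+(\Xi-u)-2\Xi$, and a nowhere zero $M$-periodic
sequence $\rho$, such that
\begin{equation}
\label{algebraic}
\frac{x_{n+1}x_{n-1}}{x_n^2}=\frac{\rho_{n+1}\rho_{n-1}}{\rho_n^2}\,h(z+nu).
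\end{equation}
Automorphisms of the field $\C$ preserve this statement, and they act
transitively on generic sequences. This completes the proof.

\section{The Rank}

\subsection{The Upper Bound}

Consider a generic sequence, and restrict $n$ to a class mod $M$. Then
$\rho_{n+k+\delta}\rho_{n-k}$ depends only on $k$. The exponential factor in
$x_{n+k+\delta}x_{n-k}$ is a function of $n$ times a function of $k$. By
Equation \ref{addition}, after scaling its rows and columns, our part of
$X^\delta$ has entries
\begin{equation}
\label{factor}
\sum_{j=1}^{2^g}\Theta_j\big(z+(n+\delta/2)u\big)\,
\Theta_j\big((k+\delta/2)u\big).
\end{equation}
So its minors of size $2^g+1$ vanish. These minors are Laurent polynomials
over $\Z$ evaluated at algebraically independent numbers. Hence they vanish
identically. This gives the upper bound in Theorem \ref{rank} over every
field.

\subsection{The Constant Sequence}

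When $\alpha+\beta+\gamma=1$, the constant sequence $1$ is a solution. It is
our counterpart of the logarithmic spiral in [{\bf Sch\/}]. The sequence
$\xi^n$ solves the linearized recurrence exactly when
$\sum\alpha_i(\xi^{a_i}-1)(\xi^{N-a_i}-1)=0$. This sum equals
$\frac12R(\xi)\prod(\xi^{a_i}-1)$, where
\begin{equation}
R=\sum\eta_iK_i,\qquad K_i(\xi)=\frac{\xi^{a_i}+1}{\xi^{a_i}-1},\qquad
\eta_i=1-\alpha_i.
\end{equation}
Up to scale, every $\eta\in\C^3$ with nonzero sum arises this way.

\begin{lemma}
\label{independent}
For some such $\eta$, the function $R$ has $g$ multiplicatively independent
zeros $\xi_1,\ldots,\xi_g$.
\end{lemma}

\startproof
For general $\eta$, the poles of $R$ are simple, and they are the $a_i$th
roots of unity. By inclusion-exclusion there are $I$ of them. So $R$ has $I$
zeros, all in $\C^*$. The $K_i$ have a common zero only when $q_0=2$, and
then it is the simple zero $-1$. Since $R(1/\xi)=-R(\xi)$, the other zeros
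form $g$ pairs $\xi_j^{\pm1}$. They are simple, and they are nonconstant
functions of $\eta$. The equation $R(\xi)=0$ is linear in $\eta$, so these
zeros trace out an irreducible variety, and monodromy in $\eta$ permutes
them transitively.

Let $\eta^0$ be a general point of the plane $\sum\eta_i/a_i=0$. Then
$\sum\eta^0_i$ and $\sum\eta^0_ia_i$ are nonzero, because the $a_i$ are not
all equal. Also, all the poles except $1$ survive at $\eta^0$. With
$\xi=e^{2s}$ we have $K_i=\coth(a_is)$ and
$$sR=\sum\frac{\eta_i}{a_i}+\frac{s^2}{3}\sum\eta_ia_i+O(s^4).$$
So one pair of zeros tends to $1$ as $\eta\to\eta^0$, and a small loop
around the plane exchanges the two.

The other zeros are simple at $\eta^0$. By Bertini's theorem it is enough to
check a zero which is common to the whole plane. At such a zero
$K_i=\mu/a_i$ for some $\mu$, and
$$\frac{dR}{ds}=\sum\eta^0_ia_i(1-K_i^2)=\sum\eta^0_ia_i\neq0.$$
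So our loop inverts one $\xi_j$ and fixes the rest. By transitivity there is
such a loop for each $j$.

If $\prod\xi_j^{m_j}=1$ identically in $\eta$, these loops give
$\xi_j^{2m_j}=1$, and so all $m_j=0$. Now choose $\eta$ to avoid the
countably many nontrivial relations.
\endproof

\subsection{The Lower Bound}

\begin{lemma}
For a generic sequence, the multiples of $u$ are Zariski dense in the
abelian variety.
\end{lemma}

\startproof
Suppose not. Then their closure has dimension less than $g$. Put
$w_n=x_{n+2}x_n/x_{n+1}^2$. By Equation \ref{algebraic}, a nonzero
polynomial, of degree $D$ say, vanishes at all the vectors
$$(w_n,\ldots,w_{n+g-1}),\qquad n\in M\Z.$$
The existence of such a polynomial of degree at most $D$ amounts to the
vanishing of certain minors. These are rational functions over $\Q$ of the
coefficients and the seed, so they vanish identically. Hence such a
polynomial exists for every nowhere zero solution in characteristic $0$.

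Take the coefficients from Lemma \ref{independent}, and the seed
$x_i=1+\varepsilon\sum_j\xi_j^i$ over the field $\C(\varepsilon)$. For all $n$,
$$\frac{w_n-1}{\varepsilon}=\sum_j(\xi_j-1)^2\xi_j^n+O(\varepsilon).$$
Write our polynomial in the variables $(w-1)/\varepsilon$, and scale it so
that it is finite and nonzero at $\varepsilon=0$. After a Vandermonde change
of variables, we get a nonzero complex polynomial which vanishes at
$(\xi_1^n,\ldots,\xi_g^n)$ for all $n\in M\Z$. But distinct monomials give
distinct characters of $M\Z$, and these are linearly independent.
\endproof

The multiples of $Mu$ are then dense as well. So no nonzero combination of
the $\Theta_j$ vanishes at all the points $z+(n+\delta/2)u$ in Equation
\ref{factor}, or at all the points $(k+\delta/2)u$. Hence the rank is exactly
$2^g$. The proof of Theorem \ref{rank} is complete.

\section{Periodicity}

The idea of deducing periodicity from finite rank is Ustinov's
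[{\bf Ust\/}]. Theorem \ref{mod} follows from the next result and the
Chinese Remainder Theorem.

\begin{lemma}
\label{adic}
Let $\ell$ be a prime. Suppose that $\alpha,\beta,\gamma\in\Z_\ell$ and that
the seed consists of units. Then either $x_n\to0$ in $\Z_\ell$ as
$|n|\to\infty$, or $x_n$ is periodic modulo every power of $\ell$.
\end{lemma}

\startproof
All the $x_n$ lie in $\Z_\ell$. Let $V_{2n+\delta}$ be row $n$ of
$X^\delta$. By Theorem \ref{rank}, these rows lie in the unit ball of a
finite dimensional space of bounded sequences over $\Q_\ell$. This ball is
compact. So, modulo any power of $\ell$, there are only finitely many rows.

Suppose that $x_n$ does not tend to $0$. Then infinitely many $x_s$ have the
same finite valuation $h$. Given $r\geq1$, we can find two such indices $s$
and $s+2P$, with $P>0$, for which
$$V_{s+j}\equiv V_{s+2P+j}\pmod{\ell^{h+r}},\qquad 0\leq j<N.$$
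One entry of this congruence says that $x_sx_j\equiv x_{s+P}x_{j+P}$. With
$\mu=x_s/x_{s+P}$ we get
$$x_{P+j}/\mu\equiv x_j\pmod{\ell^r},\qquad 0\leq j<N.$$
By Equation \ref{reseed} and homogeneity, the same congruence holds for all
$j\in\Z$. Comparing the least valuations on the two sides shows that $\mu$
is a unit. So $P$ times the order of $\mu$ mod $\ell^r$ is a period.
\endproof

\section{Discussion}

Theorem \ref{theta} is only claimed for generic sequences. Special
sequences can have singular curves, and should need degenerate theta
functions. The upper bound in Theorem \ref{rank} has no such restriction.

We have not decided in general when the first alternative in Lemma
\ref{adic} occurs. For Somos-7, with all coefficients $1$, it does not.
Suppose that only finitely many indices carry units. Among the pairs of such
indices with difference $1$, $3$, $5$ or $7$, take one with the largest sum.
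The recurrence supplies a second pair with the same sum, so there are units
at indices $n'<n<m<m'$. One of $m'-n$ and $m'-m$ is odd, and this gives a
pair with a larger sum. Hence Somos-7 is purely periodic modulo every
integer. On the other hand, the excluded triple $(1,1,1)$ gives
$x_n=3^{\lfloor(n-1)^2/4\rfloor}$.
\newline
\newline
{\bf Question:\/} Suppose that the coefficients and the seed all equal $1$.
Is $(1,1,1)$ the only triple for which some prime divides all but finitely
many terms?

\section{References}

[{\bf Bel\/}] N. Beluhov, {\it Diamond determinants and Somos sequences\/},
preprint, 2026.
\newline\newline
[{\bf BRU\/}] V. A. Bykovskii, M. A. Romanov, A. V. Ustinov, {\it Tropical
sequences associated with Somos sequences\/}, Chebyshevskii Sb. {\bf 22}, 2021.
\newline\newline
[{\bf Can\/}] M. E. Can, {\it Degree growth of rational maps with Laurent
property\/}, arXiv:2610.21627, 2026.
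\newline\newline
[{\bf CLS\/}] D. Cox, J. Little, H. Schenck, {\it Toric Varieties\/},
Amer. Math. Soc., 2011.
\newline\newline
[{\bf CS\/}] G. Carroll, D. Speyer, {\it The cube recurrence\/},
Electron. J. Combin. {\bf 11}, 2004, R73.
\newline\newline
[{\bf Dol\/}] A. Doliwa, {\it The B-quadrilateral lattice, its
transformations and the algebro-geometric construction\/},
J. Geom. Phys. {\bf 57}, 2007, 1171--1192.
\newline\newline
[{\bf Fay\/}] J. Fay, {\it Theta Functions on Riemann Surfaces\/},
Lecture Notes in Math. {\bf 352}, Springer, 1973.
\newline\newline
[{\bf FH\/}] Yu. Fedorov, A. Hone, {\it Sigma-function solution to the
general Somos-6 recurrence via hyperelliptic Prym varieties\/},
J. Integrable Syst. {\bf 1}, 2016.
\newline\newline
[{\bf FZ\/}] S. Fomin, A. Zelevinsky, {\it The Laurent phenomenon\/},
Adv. in Appl. Math. {\bf 28}, 2002, 119--144.
\newline\newline
[{\bf Gal\/}] D. Gale, {\it The strange and surprising saga of the Somos
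sequences\/}, Math. Intelligencer {\bf 13}, no. 1, 1991, 40--42.
\newline\newline
[{\bf Geo\/}] T. George, {\it Spectra of biperiodic planar networks\/},
arXiv:1901.06353, 2019.
\newline\newline
[{\bf GK\/}] A. B. Goncharov, R. Kenyon, {\it Dimers and cluster integrable
systems\/}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 46}, 2013, 747--813.
\newline\newline
[{\bf Hon\/}] A. Hone, {\it Sigma function solution of the initial value
problem for Somos 5 sequences\/}, Trans. Amer. Math. Soc. {\bf 359}, 2007,
5019--5034.
\newline\newline
[{\bf MQ\/}] K. Maruno, G. R. W. Quispel, {\it Construction of integrals of
higher-order mappings\/}, J. Phys. Soc. Japan {\bf 75}, 2006, 123001.
\newline\newline
[{\bf Mum\/}] D. Mumford, {\it Prym varieties I\/}, in Contributions to
Analysis, Academic Press, 1974, 325--350.
\newline\newline
[{\bf Pro\/}] J. Propp, {\it The many faces of alternating-sign matrices\/},
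Discrete Math. Theor. Comput. Sci. Proc. {\bf AA}, 2001, 43--58.
\newline\newline
[{\bf Rob\/}] R. M. Robinson, {\it Periodicity of Somos sequences\/},
Proc. Amer. Math. Soc. {\bf 116}, 1992, 613--619.
\newline\newline
[{\bf Sch\/}] R. E. Schwartz, {\it Pentagram spirals\/}, arXiv:1304.5708, 2013.
\newline\newline
[{\bf Ust\/}] A. V. Ustinov, {\it On periodicity of the Somos sequences
modulo $m$\/}, Math. Notes {\bf 115}, 2024.

\end{document}
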